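\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\ep{\varepsilon}
\def\la{\lambda}\def\La{\Lambda}\def\si{\sigma}\def\Om{\Omega}\def\ze{\zeta}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}
\def\cF{\mathcal F}\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cE{\mathcal E}
\def\sn{\mathsf n}\def\bL{\mathbf L}

\begin{document}
\title[$q$-Meixner functions in many variables]{$q$-Meixner functions and indeterminate moment problems in finitely and infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
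We study the moment problem for $q$-Meixner polynomials of Macdonald type, in $n$ variables and in infinitely many variables. The problem is indeterminate, and we give a one-parameter family of solutions carried by particle configurations on a two-sided $q$-lattice. For each solution we extend the polynomials to an explicit orthogonal basis of the $L^2$-space, with explicit norms, for all Macdonald parameters $0<q,t<1$. For finite $n$ the basis is the kernel of a self-dual unitary transform. For $n=\infty$ it gives the complete spectral decomposition of a reversible Markov semigroup for infinitely many interacting particles.
\end{abstract}

\keywords{Indeterminate moment problem, $q$-Meixner functions, interpolation Macdonald polynomials, spectral decomposition, infinite particle systems}

\maketitle

\section{Introduction}

For most solutions of an indeterminate moment problem the polynomials span a proper subspace of $L^2$, see Akhiezer \cite{Akh}, and one would like to know the functions that are missing. Groenevelt and Koelink \cite{GK} found them for a family of measures on $-q^\N\cup zq^\Z$ attached to the $q$-Meixner polynomials. They are values of a single entire function $\phi(x,y)$, symmetric in $x$ and $y$. In this paper we solve the corresponding problem for $n$ particles with Macdonald interaction, see Theorem \ref{thm:main}, and for infinitely many particles, see Theorem \ref{thm:inf}. In both cases the basis is indexed by a second set of particle configurations. Dual configurations without positive particles give the polynomials, and the others give the orthogonal complement. We know of no earlier indeterminate moment problem in infinitely many variables for which such a basis has been found.

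In one variable the indeterminate problems of the $q$-Askey scheme are classified by Christiansen \cite{Chr}, and bases of this kind occur in \cite{CKK}, \cite{KS}, \cite{GK}. The $q$-Meixner functions also appear in the harmonic analysis of quantum groups \cite{GKK}, \cite{Gro}. In several variables, the closest results concern measures with bounded support, for which the polynomials are complete. Stokman \cite{St1}, \cite{St2} introduced the multivariable big $q$-Jacobi polynomials with their measure and difference operator. Olshanski \cite{Ol1}, \cite{Ol2} constructed infinite particle limits of such measures for general $(q,t)$, after the case $t=q$ in \cite{GO}, \cite{CO}, and he obtained Markov dynamics in the bounded case \cite{Ol3}. Our measures have unbounded support. They can be viewed as limit cases of the hypergeometric ensembles of \cite{Ol2}.

The proofs in \cite{GK} use the Green kernel of a second order difference operator or summation formulas for single series, and we use neither. We truncate the measure by an entire function, and we show that the transform with kernel $\phi$ maps each truncating function to another one. Self-duality then gives the inversion formula. This is modelled on the role of the Gaussian in the difference Fourier transforms of Cherednik \cite{Che} and Stokman \cite{St3}. The passage to $n=\infty$ rests on the boundary theorem of \cite{Ol1} and on the intertwining method of Borodin and Olshanski \cite{BO}.

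The paper is organized as follows. Section \ref{sec:weight} introduces the weight and the difference operator, and proves a summation by parts formula across the origin. Section \ref{sec:spectral} contains the spectral decomposition for finite $n$. The case $n=\infty$ is treated in Section \ref{sec:inf}. In Section \ref{sec:special} we comment on special cases and on what remains open.

\emph{Notation.} We take $0<q,t<1$, write $t=q^\tau$, and put $\N=\{0,1,2,\dots\}$. We use $(x)_\infty=\prod_{k\ge0}(1-xq^k)$ and $\theta(x)=(x,q/x)_\infty$, where several arguments denote a product. For partitions we follow \cite{Mac}. Thus $\la'$ is the conjugate, $\ell(\la)$ is the length, $\sn(\la)=\sum_i(i-1)\la_i$, and $P_\la$ is the monic Macdonald polynomial. With products over the boxes $(i,j)\in\la$,
\[
(c)_\la=\prod(1-cq^{j-1}t^{1-i}),\quad
h_\la=\prod(1-q^{\la_i-j}t^{\la_j'-i+1}),\quad
h'_\la=\prod(1-q^{\la_i-j+1}t^{\la_j'-i}).
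\]
We write $\nu\nearrow\la$ if $\la$ is $\nu$ with one box added, and $p_1(x)=\sum_ix_i$. The operator $T_i$ replaces $x_i$ by $qx_i$, and $\nabla_i=T_i^{-1}-1$.

\section{The weight and the difference operator}\label{sec:weight}

Fix $n\ge1$ and $z>0$. Let $\Om=\Om_n(z)$ be the set of configurations
\begin{equation}\label{eq:conf}
x=(u_1,\dots,u_{n-k},v_1,\dots,v_k),\qquad u_i=-q^{r_i}t^{i-1},\quad v_j=zq^{l_j}t^{j-1},
\end{equation}
where $0\le k\le n$, and $0\le r_1\le r_2\le\cdots$ and $l_1\le l_2\le\cdots$ are integers. Up to the order of the coordinates, the configurations with $k=0$ are the points
\[
\bar\la=(-q^{\la_1}t^{n-1},-q^{\la_2}t^{n-2},\dots,-q^{\la_n}),\qquad \ell(\la)\le n.
\]
The empty partition gives $\bar0$.

\begin{cond}\label{cond}
The parameters $a,b\in\C$ satisfy $a+b\in\R$, $ab>0$, and $(1+a\xi)(1+b\xi)>0$ for all $\xi\in t^i(-q^\N\cup zq^\Z)$, $0\le i<n$.
\end{cond}

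This holds for every $z$ if $b=\bar a\notin\R$ or if $0<a,b<1$. It is an open condition on $(z,t)$, and we assume it from now on. Put
\[
\al=at^{n-1},\qquad \be=bt^{n-1},\qquad \hat z=\frac{q}{abzt^{n-1}}.
\]
The involution $\xi\mapsto1/(ab\xi)$ multiplies $(1+a\xi)(1+b\xi)$ by a positive number. It maps $t^izq^\Z$ onto $t^{n-1-i}\hat zq^\Z$. So Condition \ref{cond} also holds for $\hat z$. A hat on any other object means that $z$ is replaced by $\hat z$.

Define
\[
w(\xi)=\frac{(-q\xi)_\infty}{(-a\xi,-b\xi)_\infty},\qquad
V(u,v)=|u|^{2\tau}\Big(1-\frac vu\Big)\frac{(qv/tu)_\infty}{(tv/u)_\infty}.
\]
For $u<0<v$ we have
\begin{equation}\label{eq:swap}
V(v,u)=\vartheta(|v/u|)\,V(u,v),\qquad \vartheta(r)=r^{2\tau-1}\frac{\theta(-tr)}{\theta(-t/r)},
\end{equation}
and $\vartheta(qr)=\vartheta(r)>0$ for $r>0$. With the coordinates ordered as in \eqref{eq:conf}, the weight is
\begin{equation}\label{eq:W}
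W(x)=\kappa_k\prod_{i=1}^n|x_i|\,w(x_i)\prod_{i<j}V(x_i,x_j),\qquad
\kappa_k=\prod_{1\le i<j\le k}\vartheta(zt^{i+j-n-1})^{-1}.
\end{equation}
We write $\int f\,dW=\sum_{x\in\Om}f(x)W(x)$. The standard product formulas for $(t^n)_\la/h_\la$ and $(qt^{n-1})_\la/h'_\la$, see \cite[\S VI.6]{Mac}, give
\begin{equation}\label{eq:Wnodes}
\frac{W(\bar\la)}{W(\bar0)}=q^{|\la|}t^{2\sn(\la)}\frac{(\al,\be,t^n)_\la}{h_\la h'_\la}.
\end{equation}

Put $M_i(x;t)=\prod_{j\ne i}(tx_i-x_j)/(x_i-x_j)$ and
\[
A_i(x)=\Big(a+\frac1{x_i}\Big)\Big(b+\frac1{x_i}\Big)M_i(x;t),\qquad
B_i(x)=\frac q{x_i}\Big(1+\frac1{x_i}\Big)M_i(x;t^{-1}).
\]
We consider the operators
\[
L=\sum_{i=1}^n\big(A_i(T_i-1)+B_i\nabla_i\big),\qquad N=q^{-1}\sum_{i=1}^nx_iB_i\nabla_i,
\]
which do not depend on $z$. Let $\cO$ be the space of symmetric entire functions on $\C^n$. Both operators preserve $\cO$ and the symmetric polynomials. Indeed, the poles at $x_i=x_j$ cancel by symmetry, and the pole of $L$ at $x_i=0$ cancels because $M_i=1$ there and $(q-1)+q(q^{-1}-1)=0$.

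Expanding $\prod_j(\xi/t-x_j)/(\xi-x_j)$ in partial fractions, and comparing at $\xi=0$ and $\xi=\infty$, gives
\begin{equation}\label{eq:pf}
\sum_i\frac{M_i(x;t^{-1})}{x_i}=\sum_i\frac1{x_i},\quad
\sum_iM_i(x;t^{-1})=\sum_it^{1-i},\quad
\sum_ix_iM_i(x;t^{-1})=t^{1-n}p_1(x).
\end{equation}

\begin{lemma}\label{lem:W}
\begin{enumerate}[(i)]
\item $W>0$. On bounded subsets of $\Om$ we have $W(x)\le C\prod_i|x_i|$, locally uniformly in $(z,t)$.
\item $A_i,B_i\ge0$ on $\Om$. For $x\in\Om$ we have $A_i(x)=0$ if $T_ix\notin\Om$, and $B_i(x)=0$ if $T_i^{-1}x\notin\Om$. If $x,T_ix\in\Om$, then
\begin{equation}\label{eq:balance}
W(x)A_i(x)=W(T_ix)B_i(T_ix).
\end{equation}
\item Let $x\in\Om$ be obtained from a fixed $x'\in\Om_{n-1}(z)$ by adding a particle $\xi$ close to $0$. Then $W(x)/|\xi|$ has the same limit for $\xi\uparrow0$ and for $\xi\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
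(i) For a pair $(u,v)$ of equal sign in \eqref{eq:W} we have $0<v/u\le t$, so $0<V(u,v)\le C|u|^{2\tau}$. The same holds for opposite signs if $|v|\le|u|$. In the remaining case use \eqref{eq:swap}.

(ii) The signs are read off factor by factor. If $T_ix\notin\Om$, then $x_{i+1}=tx_i$. If $T_i^{-1}x\notin\Om$, then $x_i=-1$ or $x_{i-1}=x_i/t$. This gives the zeroes. Equation \eqref{eq:balance} follows from
\[
\frac{w(q\xi)}{w(\xi)}=\frac{(1+a\xi)(1+b\xi)}{1+q\xi},\qquad
\frac{V(qu,v)}{V(u,v)}=\frac{V(v,qu)}{V(v,u)}=\frac{(tu-v)(qu-v)}{(u-v)(qu/t-v)}.
\]

(iii) Let $x'$ have $k-1$ positive particles. If $\xi>0$, then $\xi$ is the second argument in each of its factors $V$, and $V(x'_j,\xi)\to|x_j'|^{2\tau}$. If $\xi<0$, then $\xi\in-t^{n-k}q^\Z$, and $\xi$ is the first argument in its pairs with $v_1,\dots,v_{k-1}$. By \eqref{eq:swap} this produces the extra factor $\prod_{i<k}\vartheta(zt^{i+k-n-1})^{-1}=\kappa_k/\kappa_{k-1}$.
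\end{proof}

Let $\cS$ be the ideal of those $f\in\cO$ whose restriction to $\Om$ has bounded support. By Lemma \ref{lem:W}(ii), $L\cS\subset\cS$. For $\ze>0$ put
\[
C_\ze(x)=\prod_{i=1}^n(qx_i/\ze)_\infty,\qquad\text{so that}\quad \nabla_iC_\ze=-\frac{x_i}{\ze}\,C_\ze.
\]
If $\ze\in zq^\Z$, then $C_\ze$ is positive at the configurations in $[-1,\ze]^n$ and zero at all others. So $C_\ze\in\cS$. The product $C_\ze W$ is a big $q$-Jacobi weight, and the next result is a version of the symmetry of the big $q$-Jacobi operator \cite{St1}, \cite{St2}.

\begin{prop}\label{prop:parts}
Let $f,g\in\cO$, with at least one of them in $\cS$. Then
\begin{equation}\label{eq:parts}
\int f\,Lg\,dW=-\int\sum_iB_i\,(\nabla_if)(\nabla_ig)\,dW=\int g\,Lf\,dW.
\end{equation}
In particular, for $\ze\in zq^\Z$ and $g\in\cO$,
\begin{equation}\label{eq:pearson}
\int C_\ze\,Lg\,dW=\frac q\ze\int C_\ze\,Ng\,dW.
\end{equation}
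\end{prop}

\begin{proof}
The $M_i(x;t^{\pm1})$ are bounded on $\Om$. So the integrands are bounded and have bounded support, and the sums converge absolutely by Lemma \ref{lem:W}(i). Put $J_i=WA_i\,f\,(T_ig-g)$ on $\Om$ and $J_i=0$ elsewhere. By Lemma \ref{lem:W}(ii),
\[
\sum_i\big(J_i(x)-J_i(T_i^{-1}x)\big)=W(x)\Big(f\,Lg+\sum_iB_i(\nabla_if)(\nabla_ig)\Big)(x).
\]
Sum this over the $x\in\Om$ with all $|x_j|\ge\de$. The left side telescopes to the sum of $J_i(x)$ over those pairs $(i,x)$ for which moreover $|x_i|<\de/q$. Given $k$, $i$ and the other coordinates, there is at most one such $x_i$, and $|J_i(x)|\le C\prod_{j\ne i}|x_j|$. This bound is summable, so we may let $\de\to0$ with the other coordinates fixed.

For small $\de$ a term is present only if $x_i$ is the innermost particle on its side of the origin. The other coordinates then form a configuration $x'\in\Om_{n-1}(z)$, and each $x'$ contributes two terms, one for each sign of $x_i$. Since $x_i^2A_i\to1$, such a term tends to
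\[
(q-1)\,\mathrm{sgn}(x_i)\,\Big(f\frac{\partial g}{\partial x_i}\Big)(x',0)\,\lim\frac{W(x)}{|x_i|}.
\]
The two limits cancel by Lemma \ref{lem:W}(iii). This proves the first equality in \eqref{eq:parts}, and the second follows by symmetry. Taking $f=C_\ze$ gives \eqref{eq:pearson}.
\end{proof}

\section{Spectral decomposition}\label{sec:spectral}

We need the interpolation Macdonald polynomials $I_\la=I^{(n)}_\la$, $\ell(\la)\le n$, of Knop \cite{Kn}, Sahi \cite{Sa} and Okounkov \cite{Ok1}. In our variables their properties read as follows.
\begin{enumerate}[({I}1)]
\item A symmetric polynomial of degree at most $d$ is determined by its values at the $\bar\nu$ with $|\nu|\le d$. The symmetric polynomial $I_\la$ has top degree part $P_\la$, and $I_\la(\bar\nu)=0$ unless $\la\subset\nu$.
\item $I_\la(\bar\la)=q^{\sn(\la')}t^{(n-1)|\la|-2\sn(\la)}h'_\la$.
\item $I_\la(x)=\sum_T\psi_T\prod_{(i,j)\in\la}\big(x_{T(i,j)}+q^{j-1}t^{n+1-i-T(i,j)}\big)$. The sum is over reverse tableaux of shape $\la$ with entries in $\{1,\dots,n\}$, and the $\psi_T>0$ are the coefficients in the tableau formula for $P_\la$.
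\end{enumerate}
We define the $q$-Meixner function in $n$ variables by
\begin{equation}\label{eq:phi}
\phi(x,y)=\sum_{\ell(\la)\le n}c_\la\,I_\la(x)I_\la(y),\qquad
c_\la=\frac{(-abt^{n-1})^{|\la|}\,q^{\sn(\la')}t^{-\sn(\la)}\,h_\la}{(\al,\be,t^n)_\la\,h'_\la},
\end{equation}
and we put $\mu(y)=-ab\,(p_1(y)-p_1(\bar0))$.

\begin{thm}\label{thm:main}
The weight $W$ has finite total mass. Let $\si$ be the corresponding probability measure on $\Om$. The functions $\phi(\cdot,y)$, $y\in\hat\Om=\Om_n(\hat z)$, form an orthogonal basis of $L^2(\Om,\si)$, and
\begin{equation}\label{eq:orth}
\int\phi(x,y)\,\phi(x,y')\,d\si(x)=\de_{y,y'}\,\frac{\hat W(\bar0)}{\hat W(y)},\qquad y,y'\in\hat\Om.
\end{equation}
The self-adjoint operator $\bL$ defined by $\bL\phi(\cdot,y)=\mu(y)\phi(\cdot,y)$ extends $L$, both on $\cS$ and on the finitely supported functions. The operators $e^{s\bL}$, $s\ge0$, preserve positivity and fix the constants.
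\end{thm}

By (I1) and (I2), $m_\nu=\phi(\cdot,\bar\nu)$ is a polynomial whose top degree part is a non-zero multiple of $P_\nu$, and $m_0=1$. These $q$-Meixner polynomials form a basis of the symmetric polynomials and do not depend on $z$. So \eqref{eq:orth} and \eqref{eq:Wnodes} have the following consequence.

\begin{cor}\label{cor:moments}
Symmetrize $\si$ to a measure on $\R^n$. It has moments of all orders, and they do not depend on $z$. Different classes $zq^\Z$ give different measures. For each of them
\[
\int m_\nu\,m_\rho\,d\si=\de_{\nu,\rho}\,\frac{h_\nu h'_\nu}{q^{|\nu|}t^{2\sn(\nu)}(\al,\be,t^n)_\nu}.
\]
The $\phi(\cdot,y)$ for which $y\in\hat\Om$ has a positive particle form an orthogonal basis of the orthogonal complement of the symmetric polynomials in $L^2(\Om,\si)$.
\end{cor}

The rest of this section is the proof of Theorem \ref{thm:main}.

\subsection{$q$-Meixner functions}

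We use twice that $f\in\cO$ is zero if it vanishes at all $\bar\nu$. To see this, let $\nu_1\to\infty$ and apply the identity theorem in the first variable, then let $\nu_2\to\infty$, and so on.

\begin{prop}\label{prop:phi}
The series \eqref{eq:phi} converges uniformly on compact subsets of $\C^n\times\C^n$, locally uniformly in $t$. Its sum is real for real $x,y$, and
\[
\phi(x,y)=\phi(y,x),\qquad N_x\phi=N_y\phi,\qquad L_x\phi=\mu(y)\,\phi.
\]
\end{prop}

\begin{proof}
The exponents of $t$ in (I3) are non-negative. So for $|x_i|\le R$,
\begin{equation}\label{eq:Ibound}
|I_\la(x)|\le(R+1)^{|\la|}P_\la(1,\dots,1)\le\big((R+1)t^{1-n}\big)^{|\la|}P_\la(1,t,\dots,t^{n-1})\le C_R^{|\la|},
\end{equation}
since $P_\la(1,t,\dots,t^{n-1})=t^{\sn(\la)}(t^n)_\la/h_\la$. By Condition \ref{cond}, $c_\la$ is real and $|c_\la|\le C^{|\la|}q^{\sn(\la')}$. As $\sn(\la')\ge|\la|^2/2n-|\la|/2$, the series converges. The symmetry in $x$ and $y$ is clear.

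By \eqref{eq:pf}, the coefficient of the identity in $N$ is $\ep(x)=-\sum_ix_i^{-1}-\sum_it^{1-i}$. By Lemma \ref{lem:W}(ii),
\begin{equation}\label{eq:Nnodes}
(Nf)(\bar\la)=\ep(\bar\la)f(\bar\la)+q^{-1}\sum_{\nu\nearrow\la}\bar\la_iB_i(\bar\la)f(\bar\nu),
\end{equation}
where $i$ is the row of the box $\la/\nu$. Since $N$ does not raise degrees, (I1) gives Knop's equation $NI_\la=\ep(\bar\la)I_\la$. Hence $N_x\phi=N_y\phi$.

The degree preserving part of $L$ is $ab\sum_iM_i(x;t)(T_i-1)$. This is Macdonald's operator up to constants, and it has eigenvalue $\mu(\bar\la)$ on $P_\la$. So $(L-\mu(\bar\la))I_\la$ has degree less than $|\la|$. Comparing values at the points $\bar\rho$ and using (I1), we find
\[
(L-\mu(\bar\la))I_\la=\sum_{\nu\nearrow\la}d_{\la\nu}I_\nu,\qquad
(\mu-\mu(\bar\nu))I_\nu=\sum_{\la:\,\nu\nearrow\la}e_{\la\nu}I_\la.
\]
With $i$ as before and $\xi=\bar\nu_i$, so that $\bar\la_i=q\xi$, the coefficients are
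\[
d_{\la\nu}=A_i(\bar\nu)\frac{I_\la(\bar\la)}{I_\nu(\bar\nu)},\qquad
e_{\la\nu}=ab(1-q)\xi\,\frac{I_\nu(\bar\la)}{I_\la(\bar\la)}=qab\,\xi^3B_i(\bar\la)\frac{I_\nu(\bar\nu)}{I_\la(\bar\la)}.
\]
The last step is \eqref{eq:Nnodes} for $f=I_\nu$, together with $\ep(\bar\nu)-\ep(\bar\la)=(1-q)/q\xi$. On the other hand, (I2) and \eqref{eq:Wnodes} give
\[
c_\la\,I_\la(\bar\la)^2\,\frac{W(\bar\la)}{W(\bar0)}=\prod_{(i,j)\in\la}qab\,(-q^{j-1}t^{n-i})^3.
\]
The box $\la/\nu$ contributes $qab\,\xi^3$ to this product. With \eqref{eq:balance} it follows that $c_\la d_{\la\nu}=c_\nu e_{\la\nu}$. This proves $L_x\phi=\mu(y)\phi$ for $y=\bar\rho$, where all sums are finite, and therefore for all $y$.
\end{proof}

\subsection{The transform of the truncating functions}

For $f\in\ell^2(\Om,W)$ with bounded support define $\cF f\in\cO$ by
\[
(\cF f)(y)=\int f(x)\,\phi(x,y)\,dW(x).
\]
Let $\hat\cF$ be the transform on $\hat\Om$ with the same kernel. Propositions \ref{prop:parts} and \ref{prop:phi} give
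\begin{equation}\label{eq:intertwine}
\cF(Lf)=\mu\,\cF f,\qquad \cF(\mu f)=L\,\cF f,\qquad f\in\cS,
\end{equation}
and likewise for $\hat\cF$. By \eqref{eq:balance}, the first identity also holds for finitely supported $f$.

\begin{prop}\label{prop:cutoff}
Let $\ze\in zq^\Z$ and $\hat\ze=q/(ab\ze t^{n-1})\in\hat zq^\Z$. Then
\[
\cF C_\ze=\ga_\ze\,C_{\hat\ze},\qquad \ga_\ze=\frac1{C_{\hat\ze}(\bar0)}\int C_\ze\,dW>0.
\]
\end{prop}

\begin{proof}
Take $g=\phi(\cdot,y)$ in \eqref{eq:pearson}. By Proposition \ref{prop:phi}, the function $G=\cF C_\ze$ satisfies $NG=(\ze/q)\,\mu G$. So does $C_{\hat\ze}$, because by \eqref{eq:pf}
\[
\frac{NC_{\hat\ze}}{C_{\hat\ze}}(y)=-\frac1{\hat\ze}\sum_i(1+y_i)M_i(y;t^{-1})=\frac{t^{1-n}}{ab\hat\ze}\,\mu(y)=\frac\ze q\,\mu(y).
\]
For $\la\ne0$ we have $\ep(\bar\la)=\sum_i(q^{-\la_i}-1)t^{i-n}>0>\mu(\bar\la)$. By \eqref{eq:Nnodes}, the equation therefore determines the value of a solution at $\bar\la$ from its values at the $\bar\nu$ with $\nu\nearrow\la$. So its solutions in $\cO$ are proportional. Finally $G(\bar0)=\int C_\ze\,dW$, since $\phi(x,\bar0)=1$.
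\end{proof}

For $n=1$ this evaluation is contained in \cite[\S4]{GK}.

\subsection{Orthogonality and completeness}

Call $(z,t)$ generic if $p_1$ is injective on $\Om$ and on $\hat\Om$. For two different labels $(k,r,l)$ in \eqref{eq:conf}, the values of $p_1$ are different polynomials in $(z,t)$. So for fixed $q,a,b$ almost all $(z,t)$ are generic.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: inversion.} Let $\cS_0\subset\cS$ be the span of the functions $f=p(\mu)C_\ze$, where $p$ is a polynomial in one variable and $\ze\in zq^\Z$. By \eqref{eq:intertwine} and Proposition \ref{prop:cutoff},
\begin{equation}\label{eq:inversion}
\cF f=\ga_\ze\,p(L)C_{\hat\ze}\in\hat\cS,\qquad \hat\cF\cF f=\ga_\ze\hat\ga_{\hat\ze}\,f.
\end{equation}
All supports are bounded, so Fubini's theorem gives $\langle\cF f,\cF g\rangle_{\hat W}=\langle\hat\cF\cF f,g\rangle_W$ for $f,g\in\cS_0$. Take $f=C_\ze$ and $g=C_{\ze'}$. Since $\langle C_\ze,C_{\ze'}\rangle_W>0$, the number $K=\ga_\ze\hat\ga_{\hat\ze}$ does not depend on $\ze$. Thus $K^{-1/2}\cF$ is isometric on $\cS_0$.

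\emph{Step 2: generic parameters.} The image of $C_\ze^2W$ under $\mu$ is a finite measure with bounded support, so the polynomials are dense in its $L^2$-space. Since $\mu$ is injective on $\Om$, the delta function at any $x\in\Om\cap[-1,\ze]^n$ is an $\ell^2$-limit of functions $p(\mu)C_\ze$. These are supported in a fixed bounded set, so their transforms converge pointwise. Hence the columns of the matrix
\[
U_{yx}=K^{-1/2}\,\phi(x,y)\sqrt{W(x)\hat W(y)},\qquad y\in\hat\Om,\ x\in\Om,
\]
are orthonormal. Interchanging $z$ and $\hat z$ shows that its rows are orthonormal too.

\emph{Step 3: all parameters.} Approximate $(z,t)$ by generic pairs, and identify configurations with their labels $(k,r,l)$. The number $K$ is continuous in $(z,t)$ by Lemma \ref{lem:W}(i), so the entries of $U$ converge. We claim that each column converges in $\ell^2$.

Fix $x$ and $S\in\N$. On the set of $y$ with $k=0$ or $l_1\ge-S$, the kernel $\phi(x,y)$ is uniformly bounded. There $U_{yx}^2$ has a summable majorant that is uniform in the parameters, by Lemma \ref{lem:W}(i). Outside this set $|\mu(y)|\ge ab\hat zq^{-S}$. By $L_x\phi=\mu(y)\phi$, the vector $(\mu(y)U_{yx})_y$ is a linear combination of at most $2n+1$ columns of $U$, with coefficients that are continuous in $(z,t)$. So its norm stays bounded. The part of the column outside the set therefore has norm $O(q^S)$, uniformly in the parameters. This proves the claim, and the same argument applies to the rows.

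So $U$ is unitary for all parameters. The row $y=\bar0$ gives $\int dW=K/\hat W(\bar0)<\infty$. Then \eqref{eq:orth} and completeness follow. The first identity in \eqref{eq:intertwine} shows that $\bL$ extends $L$.

\emph{Step 4: positivity.} Let $(z,t)$ be generic. By the approximation in Step 2, $\hat\cS_0$ is a core for multiplication by $\mu$ on $\ell^2(\hat\Om,\hat W)$. By \eqref{eq:inversion}, $\hat\cF\hat\cS_0\subset\cS$. So $\cS$ is a core for $\bL$, and by \eqref{eq:parts} the quadratic form of $-\bL$ is the closure of
\[
\cE(f)=\int\sum_iB_i\,|\nabla_if|^2\,d\si,\qquad f\in\cS.
\]
Let $f\in\cS$ be real on $\R^n$, and let $\eta\in C^1(\R)$ satisfy $\eta(0)=0$ and $|\eta'|\le1$. On an interval containing $f(\Om)$, approximate $\eta$ in the $C^1$-norm by polynomials $p$ with $p(0)=0$. Then $p(f)\in\cS$, and $\cE(p(f)-\tilde p(f))\le\|p'-\tilde p'\|_\infty^2\,\cE(f)$. So $\eta(f)$ lies in the form domain and $\cE(\eta(f))\le\cE(f)$. By the Beurling--Deny criterion \cite[Thms.~1.4.1, 3.1.1]{FOT}, $e^{s\bL}$ preserves positivity. This means that $\sum_ye^{s\mu(y)}U_{yx}U_{yx'}\ge0$ for all $x,x'$. Since $\mu\le0$ on $\hat\Om$, Step 3 extends this inequality to all parameters. Finally $e^{s\bL}1=1$, because $\mu(\bar0)=0$.
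\end{proof}

\section{Infinitely many variables}\label{sec:inf}

Now fix $z,\al,\be$ and let $n$ vary, with $a=\al t^{1-n}$ and $b=\be t^{1-n}$. We assume Condition \ref{cond} for every $n$. This holds for all $z>0$ if $\be=\bar\al\notin\R$. We attach an index $n$ to the objects of the previous sections.

Let $\Om_\infty$ be the space of configurations \eqref{eq:conf} with infinitely many particles, on one side of the origin or on both. The coordinates of $X\in\Om_\infty$ are absolutely summable, so symmetric functions can be evaluated at $X$. We use the following results of Olshanski \cite{Ol1}, with the convention $t^\infty=0$.
\begin{enumerate}[({O}1)]
\item For $n<n'\le\infty$ there are Markov kernels $\La^{n'}_n$ from $\Om_{n'}$ to $\Om_n$, compatible under composition. The measure $\La^{n'}_n(X,\cdot)$ is carried by configurations in the smallest closed interval containing $X$ and $0$. Acting on functions,
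\[
\La_n^{n'}\,\frac{P_\la}{(t^n)_\la}=\frac{P_\la}{(t^{n'})_\la},\qquad \ell(\la)\le n.
\]
\item The map $\varrho\mapsto(\varrho\La^\infty_n)_n$ is an affine bijection from the probability measures on $\Om_\infty$ onto the coherent sequences, that is, the sequences of probability measures with $\varrho_{n+1}\La_n^{n+1}=\varrho_n$. Moreover $\varrho_n\to\varrho$ weakly.
\end{enumerate}
In \cite{Ol1} the restriction $r_1\ge0$ is absent. It can be imposed because of the support property and the weak convergence.

We also need two facts about the $I_\la$. They are stable \cite{Ok1}: with $y^+=(-1,ty_1,\dots,ty_n)$,
\begin{equation}\label{eq:stable}
I^{(n+1)}_\la(y^+)=t^{|\la|}I_\la^{(n)}(y),
\end{equation}
where the right side is read as $0$ if $\ell(\la)=n+1$. And by Okounkov's binomial formula \cite{Ok2},
\begin{equation}\label{eq:binomial}
\frac{I^{(n)}_\la}{(t^n)_\la}=\sum_{\rho\subset\la}k_{\la\rho}\,\frac{P_\rho}{(t^n)_\rho},
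\end{equation}
with $k_{\la\la}=1$ and all $k_{\la\rho}$ independent of $n\ge\ell(\la)$. We define the symmetric function $I^{(\infty)}_\la=\sum_\rho k_{\la\rho}P_\rho$.

Since $\hat z_n=qt^{n-1}/(\al\be z)$, the map $y\mapsto y^+$ embeds $\hat\Om_n$ in $\hat\Om_{n+1}$. Let $\hat\Om_\infty$ be the inductive limit. It is a countable set. Its points are labelled by $k\in\N$, integers $l_1\le\dots\le l_k$, and a partition $\nu$ whose non-zero parts are the non-zero $r_i$. For $y\in\hat\Om_n$ and $X\in\Om_\infty$ put
\begin{equation}\label{eq:Phi}
\Phi_y(X)=\sum_{\ell(\la)\le n}\frac{(-\al\be)^{|\la|}q^{\sn(\la')}t^{-\sn(\la)}\,h_\la}{(\al,\be)_\la\,h'_\la}\;t^{(1-n)|\la|}I^{(n)}_\la(y)\;I^{(\infty)}_\la(X).
\end{equation}
By \eqref{eq:stable} this depends only on the class of $y$ in $\hat\Om_\infty$. The same holds for
\[
\mu_\infty(y)=t^{n-1}\mu_n(y)=-\frac qz\sum_{j=1}^kq^{l_j}t^{j-1}-\al\be\sum_{j=1}^kt^{1-j}-\al\be\sum_{i\ge1}(1-q^{\nu_i})t^{1-k-i}.
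\]

\begin{thm}\label{thm:inf}
The measures $\si_n$ converge weakly to a probability measure $\si_\infty$ on $\Om_\infty$, and $\si_\infty\La^\infty_n=\si_n$.
\begin{enumerate}[(i)]
\item The series \eqref{eq:Phi} converges absolutely. The functions $\Phi_y$, $y\in\hat\Om_\infty$, form an orthogonal basis of $L^2(\Om_\infty,\si_\infty)$, and for $y\in\hat\Om_n$
\begin{equation}\label{eq:norminf}
\|\Phi_y\|^2=\frac{\hat W_n(\bar0)}{\hat W_n(y)}\prod_{i=1}^n\frac{(t^i)_\infty}{(-ty_i)_\infty}.
\end{equation}
\item The $\Phi_y$ with $k=0$ form a basis of the algebra of symmetric functions, and those with $k\ge1$ span its orthogonal complement. The integrals of the symmetric functions do not depend on $z$, while different classes $zq^\Z$ give different measures.
\item The self-adjoint operator defined by $\bL_\infty\Phi_y=\mu_\infty(y)\Phi_y$ generates a Markov semigroup on $L^2(\Om_\infty,\si_\infty)$ with spectral gap $\al\be(1-q)$, and
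\begin{equation}\label{eq:semigroups}
e^{s\bL_\infty}\La_n^\infty=\La^\infty_n\,e^{st^{n-1}\bL_n}.
\end{equation}
\end{enumerate}
\end{thm}

We first compare the levels $n$ and $n+1$.

\begin{lemma}\label{lem:levels}
Let $y\in\hat\Om_n$.
\begin{enumerate}[(i)]
\item $\La^{n+1}_n\phi_n(\cdot,y)=\phi_{n+1}(\cdot,y^+)$ and $\La_n^\infty\phi_n(\cdot,y)=\Phi_y$.
\item $\si_{n+1}\La_n^{n+1}=\si_n$.
\item The right side of \eqref{eq:norminf} is unchanged when $(n,y)$ is replaced by $(n+1,y^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The series \eqref{eq:phi} for $\phi_n(\cdot,y)$ is \eqref{eq:Phi} with $I_\la^{(\infty)}$ replaced by $I^{(n)}_\la/(t^n)_\la$. By (O1) and \eqref{eq:binomial}, $\La_n^{n'}$ maps $I^{(n)}_\la/(t^n)_\la$ to $I^{(n')}_\la/(t^{n'})_\la$. We may apply it term by term, because $\La^{n'}_n(X,\cdot)$ has bounded support and \eqref{eq:Ibound} holds. This also proves that \eqref{eq:Phi} converges absolutely. For $n'=n+1$ use \eqref{eq:stable}.

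(ii) For $\ze\in zq^\Z$ let $\si_n^\ze$ be the probability measure proportional to $C_\ze W_n$. By Proposition \ref{prop:cutoff},
\[
\int\phi_n(x,\bar\nu)\,d\si^\ze_n(x)=\frac{C_{\hat\ze}(\bar\nu)}{C_{\hat\ze}(\bar0)}=\frac1{(-\al\be\ze)_\nu},
\]
which does not depend on $n$. By (i), the measures $\si^\ze_{n+1}\La_n^{n+1}$ and $\si_n^\ze$ agree on the symmetric polynomials. Both have bounded support, so they are equal. As $\ze\to\infty$ we have $C_\ze\to1$ boundedly on $\Om_n$. Hence $\si^\ze_n\to\si_n$ in total variation, and (ii) follows.

(iii) The constants $\hat\kappa_k$ are the same on both levels, since $\hat z_nt^{-n}$ does not depend on $n$. Furthermore $V(tu,tv)=t^{2\tau}V(u,v)$, and
\[
\frac{w_{n+1}(t\xi)}{w_n(\xi)}\,V(-1,t\xi)=\frac{(-qt\xi)_\infty}{(-q\xi)_\infty}\,(1+t\xi)\,\frac{(-q\xi)_\infty}{(-t^2\xi)_\infty}=\frac{(-t\xi)_\infty}{(-t^2\xi)_\infty}.
\]
So passing from $(n,y)$ to $(n+1,y^+)$ multiplies $\hat W_n(y)\prod_i(-ty_i)_\infty$ by a constant that does not depend on $y$. The right side of \eqref{eq:norminf} is the quotient of the values of this expression at $\bar0$ and at $y$.
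\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
The existence of $\si_\infty$ follows from Lemma \ref{lem:levels}(ii) and (O2). In particular $\La^\infty_n\colon L^2(\si_n)\to L^2(\si_\infty)$ is a contraction.

(i) Let $X_\infty$ have law $\si_\infty$. Given $X_\infty$, let $(X_n)$ be the Markov chain with marginals $\La^\infty_n(X_\infty,\cdot)$ and downward transitions $\La_n^{n+1}$. Take $y\in\hat\Om_n$, and let $y^{(n')}$ be its image in $\hat\Om_{n'}$. By Lemma \ref{lem:levels}(i), the variables $\phi_{n'}(X_{n'},y^{(n')})$, $n'\ge n$, form a reverse martingale. So they converge in $L^2$ to a tail measurable limit.

By (O2) the coherent sequence $(\La_n^\infty(X,\cdot))_n$ is extreme for each $X$. So the tail is trivial given $X_\infty$, and the limit equals its conditional expectation given $X_\infty$, which is $\Phi_y(X_\infty)$. Therefore
\[
\langle\Phi_y,\Phi_{\tilde y}\rangle=\lim_{n'\to\infty}\big\langle\phi_{n'}(\cdot,y^{(n')}),\,\phi_{n'}(\cdot,\tilde y^{(n')})\big\rangle .
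\]
By Theorem \ref{thm:main} this is zero for $y\ne\tilde y$. For $y=\tilde y$, Lemma \ref{lem:levels}(iii) shows that the inner product at level $n'$ is the right side of \eqref{eq:norminf} multiplied by
\[
\prod_{i=1}^n\frac{(-t^{n'-n+1}y_i)_\infty}{(t^{n'-n+i})_\infty},
\]
and this factor tends to $1$. This proves \eqref{eq:norminf}.

Suppose that a real $f\in L^2(\si_\infty)$ is orthogonal to all $\Phi_y$. By Theorem \ref{thm:main} it is orthogonal to $\La_n^\infty L^2(\si_n)$ for every $n$. Write $f=f_+-f_-$ with $f_\pm\ge0$. Then $(f_+\si_\infty)\La^\infty_n=(f_-\si_\infty)\La_n^\infty$ for all $n$. The injectivity in (O2) gives $f=0$.

(ii) For $y=\bar\nu$ the series \eqref{eq:Phi} terminates. Its sum does not depend on $z$, and its top degree part is a non-zero multiple of $P_\nu$. These functions form a basis of the symmetric functions, and by (i) their integrals are $\de_{\nu,0}$. With positive probability $X_\infty$ has a positive particle, since otherwise $\si_1$ would be carried by $[-1,0]$. The largest particle then lies in $zq^\Z$, so the measure determines this class.

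(iii) Equation \eqref{eq:semigroups} holds on the basis $\phi_n(\cdot,y)$, and hence on $L^2(\si_n)$. The contractions $\Pi_n=\La_n^\infty(\La_n^\infty)^*$ satisfy
\[
\Pi_n\Phi_y=\frac{\|\Phi_y\|^2}{\|\phi_n(\cdot,y)\|^2}\,\Phi_y,\qquad y\in\hat\Om_n,
\]
so $\Pi_n\to1$ strongly by the proof of (i). For $f\ge0$, equation \eqref{eq:semigroups} and Theorem \ref{thm:main} give
\[
e^{s\bL_\infty}\Pi_nf=\La^\infty_n\,e^{st^{n-1}\bL_n}(\La^\infty_n)^*f\ge0.
\]
Letting $n\to\infty$ shows that $e^{s\bL_\infty}$ preserves positivity, and it fixes $\Phi_{\bar0}=1$. By the formula for $\mu_\infty$, the smallest value of $-\mu_\infty(y)$ for $y\ne\bar0$ is $\al\be(1-q)$, attained at $k=0$, $\nu=(1)$.
\end{proof}

\section{Special cases and open questions}\label{sec:special}

\subsection{One variable}
For $n=1$ the parameter $t$ drops out, and $I_{(j)}(x)=(x+1)(x+q)\cdots(x+q^{j-1})$. So $\phi(x,y)={}_2\varphi_2(-1/x,-1/y;a,b;q,abxy)$, and \eqref{eq:orth} becomes \cite[Cor.~3.2]{GK}, where our $z$ is called $t$. In \cite{GK} the self-adjoint extension is selected by matching the values and the derivatives at $0^-$ and $0^+$. Here this matching is built into the use of entire functions, and Lemma \ref{lem:W}(iii) is the property of the weight that makes it work for all $n$.

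\subsection{The case $t=q$}
Here $V(u,v)=(u-v)^2$ and $\vartheta=1$, so $\si_n$ is an orthogonal polynomial ensemble. For finite $n$ an orthogonal basis can then be obtained from \cite{GK} by taking determinants. That reduction is not available for $t\ne q$.

\subsection{Other solutions}
We have treated one family of solutions, and only symmetric functions of the particles. We do not describe all solutions of these moment problems. In particular, for $n\ge2$ and $t\ne q$ we do not know whether there is a solution for which the polynomials are dense, as they are for the N-extremal solutions in one variable. We also leave open the spectral decomposition for the ensembles of \cite{Ol2} that are unbounded on both sides.

\end{document}
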